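\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
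\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title[Homogeneous slabs: arbitrary states and tilted fields]{Density Functional Theory for homogeneous slabs: arbitrary states and tilted magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which constant magnetic fields the kinetic energy of a homogeneous slab reduces to a one--dimensional functional, with no symmetry imposed on the states. For a perpendicular field, the functional of Gontier, Lahbabi and Maichine is a lower bound in every finite sample and is exact in the thermodynamic limit. The associated reduced Hartree--Fock model has a unique minimizer and is the limit of the three--dimensional model. The lower bound also holds for a parallel field, and it fails for every other direction. An exact reduction with a spectral penalization exists only in the perpendicular case. Finally, a nearly parallel field can push the energy below its zero--field value.
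\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest model of a two--dimensional material is a slab which is homogeneous in $\bx=(x_1,x_2)$ and confined in the third variable $z$. We place such a slab in a constant magnetic field $\bB$. Up to a rotation about the $z$--axis and a complex conjugation, $\bB=(\beta,0,b)$ with $b,\beta\ge0$. A nonzero field is called \emph{perpendicular} if $\beta=0$, \emph{parallel} if $b=0$, and \emph{tilted} otherwise. In the gauge $\bA=(0,bx_1-\beta z,0)$, the kinetic energy of a spinless electron is $\frac12H_\bB$, where
\[
H_\bB:=K_\bB-\partial_z^2,\qquad K_\bB:=-\partial_{x_1}^2+(-\ri\partial_{x_2}+bx_1-\beta z)^2 .
\]

We first recall what is known. Let $\Delta_1=\partial_z^2$, and let $\cG$ be the set of trace class operators $G\ge0$ on $L^2(\R)$ with $\Tr(-\Delta_1G)<\infty$. Denoting by $\rho_G$ the density of $G$, we set
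\begin{equation}\label{eq:tb}
\cK_b(G):=\frac12\Tr(-\Delta_1G)+\Tr F(b,G),\qquad t_b(\rho):=\inf_{G\in\cG,\ \rho_G=\rho}\cK_b(G).
\end{equation}
Here $F(0,g):=\pi g^2$ and, with $\{\cdot\}$ the fractional part,
\[
F(b,g):=\pi g^2+\frac{b^2}{4\pi}\Big\{\frac{2\pi g}b\Big\}\Big(1-\Big\{\frac{2\pi g}b\Big\}\Big)\qquad(b>0).
\]
Gontier, Lahbabi and Maichine showed in~\cite{GLM21} that, at zero field, $t_0(\rho)$ is the lowest kinetic energy per unit surface of translation invariant states with density $\rho(z)$. The main result of their second paper~\cite[Theorem 3.1]{GLM23} is that $t_b(\rho)$ plays the same role in a magnetic field, under three hypotheses: the states commute with the Landau operator, they commute with the magnetic translations, and the field is perpendicular. Garc\'ia-Cervera, Lahbabi and Maichine~\cite{GCLM} removed the first hypothesis. For tilted fields, they also state~\cite[Theorem 3.11]{GCLM} that the lowest energy of invariant states with density $\rho$ is
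\begin{equation}\label{eq:GCLM}
\inf_{G\in\cG,\ \rho_G=\rho}\Big\{\frac{b^2}{2|\bB|^2}\Tr(-\Delta_1G)+\frac{|\bB|}{b}\Tr F(b,G)\Big\}.
\end{equation}
We will see that this last statement has to be corrected.

\medskip

In this article we drop all three hypotheses. Let $T_\bB(\rho)$ be the thermodynamic limit of the lowest kinetic energy per unit surface among \emph{all} states of a finite sample whose density, averaged over $\bx$, equals $\rho$ (Proposition~\ref{prop:limit}). Our main result is that, for $\bB\ne0$,
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
T_\bB(\rho)=t_b(\rho)\ \text{ for all }\rho\ &\iff\ \bB\text{ is perpendicular},\\
T_\bB(\rho)\ge t_b(\rho)\ \text{ for all }\rho\ &\iff\ \bB\text{ is perpendicular or parallel}.
\end{aligned}}
\end{equation}
This follows from Theorems~\ref{th:perp}, \ref{th:nogo}, \ref{th:parallel} and~\ref{th:tilted}, which give more. In the two cases where the inequality holds, it holds for each state of each finite sample, with no error term. If $\beta\ne0$, the equality cannot be restored by any effective mass and any penalization depending only on the eigenvalues of $G$. In particular, \eqref{eq:GCLM} is not the kinetic energy at fixed density. It becomes exact if $\rho$ is the distribution of the guiding centers of the electrons (Proposition~\ref{prop:guiding}).

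The inequality $t_b\ge t_0$ was interpreted in~\cite[Remark 3.3]{GLM23} as a form of diamagnetism. By~\eqref{eq:main}, the bound $T_\bB\ge t_0$ holds for perpendicular and for parallel fields. We prove in Theorem~\ref{th:para} that it is false for all tilted fields close enough to the plane. It survives in every direction if the constant $\pi$ is lowered (Proposition~\ref{prop:universal}). We do not determine the best such constant, and we do not know whether $T_\bB\ge t_0$ holds for small tilts.

\medskip

For perpendicular fields we also study the reduced Hartree--Fock (rHF) model of~\cite{GLM23}. We prove that its minimizer is unique, a question left open there, and that it describes the ground states of large three--dimensional samples with the true Coulomb interaction.

\medskip

The plan is the following. Section~\ref{sec:states} deals with states of finite samples. Section~\ref{sec:perp} treats perpendicular fields and the rHF model. Fields with an in--plane component are the subject of Section~\ref{sec:tilted}.

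\section{States without symmetry}\label{sec:states}

\subsection{Finite samples}
In what follows, $\Omega\subset\R^2$ is a nonempty bounded open set. We denote by $\cP(\Omega)$ the set of trace class operators $0\le\gamma\le1$ on $L^2(\Omega\times\R)$ with finite energy for the Dirichlet realization of $H_\bB$. Such operators are extended by zero to $L^2(\R^3)$, and traces against unbounded operators are taken in the sense of quadratic forms. With $\Tr_\bx$ the partial trace over $\bx$, we set
\[
G_\gamma:=\frac{\Tr_\bx\gamma}{|\Omega|}\in\cG,\qquad
\cT_\Omega(\gamma):=\frac{\Tr(H_\bB\gamma)}{2|\Omega|}=\frac12\Tr(-\Delta_1G_\gamma)+\frac{\Tr(K_\bB\gamma)}{2|\Omega|}.
\]
We call $\rho_{G_\gamma}(z)=|\Omega|^{-1}\int_\Omega\rho_\gamma(\bx,z)\rd\bx$ the \emph{profile} of $\gamma$. The Hoffmann-Ostenhof inequality~\cite{HO}
\begin{equation}\label{eq:HO}
\Tr(-\Delta_1G)\ge\int_\R|(\sqrt{\rho_G})'|^2
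\end{equation}
shows that nonzero profiles belong to $\cR:=\{\rho\ge0,\ \rho\neq0,\ \sqrt\rho\in H^1(\R)\}$. For $\rho\in\cR$, we define
\[
T_\bB^\Omega(\rho):=\inf\{\cT_\Omega(\gamma),\ \gamma\in\cP(\Omega),\ \rho_{G_\gamma}=\rho\},\qquad T_\bB(\rho):=\inf_\Omega T^\Omega_\bB(\rho).
\]

\subsection{Thermodynamic limit}
We check that $T_\bB$ is the limit of the energies of large samples. Related constructions for the uniform electron gas can be found in~\cite{LLS,CLT}. The magnetic translations
\[
(\fm_\bR f)(\bx,z):=\re^{-\ri bR_1x_2}f(\bx-\bR,z),\qquad\bR\in\R^2,
\]
commute with $H_\bB$ and act on the variable $\bx$ only.

\begin{lemma}\label{lem:average}
Let $\gamma\in\cP(\Omega_0)$. For every $\Omega$, there are $\gamma_L\in\cP(L\Omega)$ and $a_L\in[0,1]$, with $a_L\to1$ as $L\to\infty$, such that $G_{\gamma_L}=a_LG_\gamma$ and $\cT_{L\Omega}(\gamma_L)=a_L\cT_{\Omega_0}(\gamma)$.
\end{lemma}

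\begin{proof}
Let $S_L:=\{\bR,\ \bR+\overline{\Omega_0}\subset L\Omega\}$ and $a_L:=|S_L|/|L\Omega|\le1$. Each compact subset of $\Omega$ is eventually contained in $L^{-1}S_L$, so $a_L\to1$. The operator
\[
\gamma_L:=\frac1{|\Omega_0|}\int_{S_L}\fm_\bR\gamma\fm_\bR^*\,\rd\bR\le\frac1{|\Omega_0|}\int_{\R^2}\one_{\bR+\Omega_0}(\bx)\,\rd\bR=1
\]
has the required properties, because all the $\fm_\bR\gamma\fm_\bR^*$ have the same energy and the same partial trace.
\end{proof}

\begin{proposition}\label{prop:limit}
For all $\bB$, $\Omega$ and $\rho\in\cR$, the number $T_\bB^\Omega(\rho)$ is finite, and $T_\bB^{L\Omega}(\rho)\to T_\bB(\rho)$ as $L\to\infty$. Moreover,
\begin{equation}\label{eq:fill}
T_\bB(\rho)\le T_\bB(\theta\rho)+(1-\theta)T_\bB(2\rho),\qquad0<\theta\le1.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=\nu\psi^2$ with $\psi\ge0$ and $\|\psi\|=1$. Take an integer $M\ge\nu|\Omega|$, orthonormal functions $u_1,\dots,u_M\in C_c^\infty(\Omega)$, and a normalized $\eta\in C^\infty_c(\R)$. Set
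\[
w_{i,y}:=\re^{\ri\beta yx_2}u_i(\bx)\eta(z-y)\psi(z),\qquad\gamma:=\frac{\nu|\Omega|}M\int_\R\sum_{i=1}^M\proj{w_{i,y}}\,\rd y.
\]
For fixed $y$ the $w_{i,y}$ are orthogonal, so $\gamma\le\int\|\eta(\cdot-y)\psi\|^2\rd y=1$. The profile of $\gamma$ is $\rho$. Its energy is finite, since the phase turns $\beta z$ into $\beta(z-y)$, which is bounded on the support of $w_{i,y}$ uniformly in $y$.

Now let $\gamma\in\cP(\Omega_0)$ and $\gamma'\in\cP(\Omega_0')$ have profiles $\theta\rho$ and $2\rho$, and apply Lemma~\ref{lem:average} to both. For large $L$, the state $(1-s_L)\gamma_L+s_L\gamma'_L$ has profile $\rho$, where
\[
s_L:=\frac{1-\theta a_L}{2a'_L-\theta a_L}\in[0,1],\qquad s_L\to\frac{1-\theta}{2-\theta}\le1-\theta .
\]
Optimizing over $\gamma$ and $\gamma'$ gives
\[
\limsup_{L\to\infty}T^{L\Omega}_\bB(\rho)\le T_\bB(\theta\rho)+(1-\theta)T_\bB(2\rho).
\]
Since $T_\bB\le T_\bB^{L\Omega}$, this proves~\eqref{eq:fill} and, with $\theta=1$, the convergence.
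\end{proof}

\subsection{Removing the Landau degeneracy}
Assume $b>0$. The map
\[
(\cU f)(k,s,z):=\frac1{\sqrt{2\pi}}\int_\R\re^{-\ri kx_2}f\Big(s-\frac kb,x_2,z\Big)\rd x_2
\]
is unitary from $L^2(\R^3)$ to $L^2(\R_k)\otimes L^2(\R^2_{s,z})$. It is, up to conventions, the inverse of the Wigner type transform of~\cite{GLM23,GCLM}. We have $\cU K_\bB\cU^*=1\otimes\fk_\bB$ and $\cU H_\bB\cU^*=1\otimes\fh_\bB$, with
\[
\fk_\bB:=-\partial_s^2+(bs-\beta z)^2,\qquad\fh_\bB:=\fk_\bB-\partial_z^2 .
\]
Let $\cS$ be the set of trace class operators $0\le\Gamma\le1$ on $L^2(\R^2_{s,z})$ with $\Tr(\fh_\bB\Gamma)<\infty$, and let $G_\Gamma:=\frac b{2\pi}\Tr_s\Gamma$.

We fix some cut--off functions. For $L\ge8$, let $Q_L:=(0,L)^2$, and let $\chi_L\in C_c^\infty(Q_L;[0,1])$ equal $1$ on $[1,L-1]^2$, with $|\nabla\chi_L|$ bounded uniformly in $L$. Then $\theta_L:=L^{-2}\int\chi_L^2$ satisfies $\frac12\le1-\frac4L\le\theta_L\le1$.

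\begin{proposition}\label{prop:fiber}
Let $b>0$ and $\beta\ge0$.

{\rm(i)} For $\gamma\in\cP(\Omega)$, the operator $\Gamma_\gamma:=\frac{2\pi}{b|\Omega|}\Tr_k(\cU\gamma\cU^*)$ belongs to $\cS$, and
\[
G_{\Gamma_\gamma}=G_\gamma,\qquad\cT_\Omega(\gamma)=\frac b{4\pi}\Tr(\fh_\bB\Gamma_\gamma).
\]

{\rm(ii)} For $\Gamma\in\cS$, the operator $\gamma:=\chi_L\,\cU^*(1\otimes\Gamma)\,\cU\chi_L$ belongs to $\cP(Q_L)$. It satisfies $G_\gamma=\theta_LG_\Gamma$, $\rho_\gamma(\bx,z)=\chi_L(\bx)^2\rho_{G_\Gamma}(z)$ and
\[
\cT_{Q_L}(\gamma)=\theta_L\frac b{4\pi}\Tr(\fh_\bB\Gamma)+\frac{\Tr G_\Gamma}{2L^2}\int|\nabla\chi_L|^2 .
\]

{\rm(iii)} For all $\rho\in\cR$,
\begin{equation}\label{eq:fiber}
T_\bB(\rho)=\inf\Big\{\frac b{4\pi}\Tr(\fh_\bB\Gamma),\ \Gamma\in\cS,\ \rho_{G_\Gamma}=\rho\Big\}.
\end{equation}
\end{proposition}

The proof of (i) is a version of the Berezin--Li--Yau argument, which was carried out for constant magnetic fields in~\cite{ELV}.

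\begin{proof}
For a normalized $\varphi\in L^2(\R^2)$, let $f_k(\bx,z):=\re^{\ri kx_2}\varphi(x_1+\frac kb,z)$. Then
\[
\Pi_\varphi:=\cU^*(1\otimes\proj\varphi)\,\cU=\frac1{2\pi}\int_\R\proj{f_k}\,\rd k,
\]
and the integral converges in trace norm after localization to $\Omega\times\R$. Since $\gamma\le\one_\Omega(\bx)$,
\[
\frac{b|\Omega|}{2\pi}\langle\varphi,\Gamma_\gamma\varphi\rangle=\Tr(\gamma\Pi_\varphi)\le\frac1{2\pi}\int_\R\|\one_\Omega f_k\|^2\rd k=\frac{b|\Omega|}{2\pi}.
\]
Thus $\Gamma_\gamma\le1$. The two identities in (i) hold because $\cU$ does not act on $z$ and turns $H_\bB$ into $1\otimes\fh_\bB$.

In (ii), the bound $0\le\gamma\le1$ is clear. By linearity, it is enough to check the formulas for $\Gamma=\proj\varphi$, in which case $\gamma=\frac1{2\pi}\int\proj{\chi_Lf_k}\rd k$. Those for $G_\gamma$ and $\rho_\gamma$ follow by integrating in $k$ first. For the energy, we write
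\[
|(-\ri\nabla+\bA)\chi_Lf_k|^2=\chi_L^2|(-\ri\nabla+\bA)f_k|^2+|\nabla\chi_L|^2|f_k|^2+\chi_L\nabla\chi_L\cdot\nabla_\bx|f_k|^2 ,
\]
and integrate in $k$ again. The last term disappears, as $\int|f_k|^2\rd k$ does not depend on $\bx$.

Finally, (i) gives the inequality $\ge$ in~\eqref{eq:fiber}. The converse follows from (ii) and~\eqref{eq:fill} with $\theta=\theta_L$, since $\int|\nabla\chi_L|^2=O(L)$.
\end{proof}

\begin{remark}\label{rem:invariant}
By~\cite[Theorem 3.3]{GCLM}, the states with finite trace per unit surface which commute with all $\fm_\bR$ are the operators $\cU^*(1\otimes\Gamma)\,\cU$ with $0\le\Gamma\le1$ trace class. Hence the right side of~\eqref{eq:fiber} is the energy studied in~\cite{GCLM}, and our results on $T_\bB$ apply to it.
\end{remark}

\section{Reduction in a perpendicular field, and applications}\label{sec:perp}

In this section $\beta=0$ and $b>0$.

\subsection{Reduction of the kinetic energy for arbitrary states}
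The function $F(b,\cdot)$ vanishes at $0$, and is affine with slope $b(n+\frac12)$ on $[\frac{nb}{2\pi},\frac{(n+1)b}{2\pi}]$. Therefore
\begin{equation}\label{eq:F}
F(b,g)=\frac{b^2}{4\pi}\sum_{n\ge0}(2n+1)m_n(g)=\frac{bg}2+b\sum_{n\ge1}\Big(g-\frac{nb}{2\pi}\Big)_+,
\end{equation}
where $m_n(g):=\min\{1,(\frac{2\pi g}b-n)_+\}$. The next lemma is the bathtub argument of~\cite{GLM23}.

\begin{lemma}\label{lem:bathtub}
Let $w>0$, let $G\ge0$ be trace class on $L^2(\R)$, and let $0\le\Gamma\le1$ satisfy $\frac b{2\pi}\Tr_s\Gamma=G$. Then
\[
\frac b{4\pi}\Tr\big((-\partial_s^2+w^2s^2)\Gamma\big)\ge\frac wb\Tr F(b,G).
\]
For each $G$, equality holds for some such $\Gamma$.
\end{lemma}

\begin{proof}
Write $G=\sum_jg_j\proj{\psi_j}$ in an orthonormal basis. Let $\varphi_n$ be the normalized eigenfunction of the oscillator with eigenvalue $w(2n+1)$. The numbers $m_{nj}:=\langle\varphi_n\otimes\psi_j,\Gamma\varphi_n\otimes\psi_j\rangle$ lie in $[0,1]$, and $\sum_nm_{nj}=2\pi g_j/b$. Under these constraints, $\sum_n(2n+1)m_{nj}$ is smallest for $m_{nj}=m_n(g_j)$, and the inequality follows from~\eqref{eq:F}. Equality holds for $\Gamma=\sum_{n,j}m_n(g_j)\proj{\varphi_n\otimes\psi_j}$.
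\end{proof}

\begin{theorem}\label{th:perp}
Let $\bB=(0,0,b)$ with $b>0$. For every $\Omega$ and every $\gamma\in\cP(\Omega)$,
\begin{equation}\label{eq:perp}
\cT_\Omega(\gamma)\ge\frac12\Tr(-\Delta_1G_\gamma)+\Tr F(b,G_\gamma).
\end{equation}
Conversely, for $G\in\cG$ and $L\ge8$, there is $\gamma\in\cP(Q_L)$ with
\begin{equation}\label{eq:trial}
G_\gamma=G,\qquad\rho_\gamma=\theta_L^{-1}\chi_L^2\otimes\rho_G,\qquad\cT_{Q_L}(\gamma)\le\cK_b(G)+\frac CL,
\end{equation}
where $C$ depends only on $b$ and $\Tr G$. In particular, $t_b(\rho)\le T_\bB^{Q_L}(\rho)\le t_b(\rho)+C/L$ and $T_\bB(\rho)=t_b(\rho)$ for all $\rho\in\cR$.
\end{theorem}

\begin{proof}
Inequality~\eqref{eq:perp} is Proposition~\ref{prop:fiber}(i) combined with Lemma~\ref{lem:bathtub} for $w=b$. For the converse, we apply Proposition~\ref{prop:fiber}(ii) to the optimal $\Gamma$ associated with $G/\theta_L$. This gives a state with the first two properties in~\eqref{eq:trial}, and with energy
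\[
\frac12\Tr(-\Delta_1G)+\theta_L\Tr F(b,G/\theta_L)+O(L^{-1})\Tr G.
\]
If $\Lambda$ is the Lipschitz constant of $F(b,\cdot)$ on $[0,2\Tr G]$, then the middle term is at most $\Tr F(b,G)+\Lambda(\theta_L^{-1}-1)\Tr G$.
\end{proof}

\subsection{Uniqueness in the reduced Hartree--Fock model}
Let $0\le\mu\in L^1(\R)$ be a nuclear density, with $\nu:=\int\mu>0$. For $f\in L^1(\R)$, set $W_f(z):=\int_{-\infty}^zf$ and $\cD_1(f):=4\pi\int|W_f|^2\in[0,\infty]$. The model of~\cite{GLM23} is
\[
\cI:=\inf\{\cE(G),\ G\in\cG,\ \Tr G=\nu\},\qquad\cE(G):=\cK_b(G)+\frac12\cD_1(\rho_G-\mu).
\]
The trial state $\int\mu(y)\proj{\eta(\cdot-y)}\rd y$, with $\eta\in C_c^\infty(\R)$ normalized, shows that $\cI<\infty$. For $c\ge0$, $\Tr(G-c)_+$ is the supremum of $\Tr(P(G-c))$ over finite rank orthogonal projections $P$. So, by~\eqref{eq:F}, $\cK_b$ is convex and weakly lower semi-continuous. It is not strictly convex, and for this reason only the uniqueness of the density was obtained in~\cite{GLM23}.

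\begin{theorem}\label{th:unique}
The problem $\cI$ has exactly one minimizer $G_*$.
\end{theorem}

The last step of the proof is the linear independence of squared eigenfunctions. This idea goes back to Borg~\cite{Borg}, and the third order equation that we use for it is classical.

\begin{proof}
Existence is stated in~\cite{GLM23}, and is obtained again in the proof of Theorem~\ref{th:rHF}. As $\cD_1$ is strictly convex, all minimizers have the same density $\rho$. Let $\Phi$ be a primitive of $-4\pi W_{\rho-\mu}$. It is $C^1$ with a bounded derivative, so $H:=-\frac12\Delta_1+\Phi$ is in the limit point case at $\pm\infty$, see~\cite[Appendix to X.1]{RS}. Hence $H$ is essentially self-adjoint on $C_c^\infty(\R)$, and its eigenvalues are simple. If $f\in L^1(\R)$ is real, compactly supported and has zero integral, an integration by parts gives
\begin{equation}\label{eq:expand}
\tfrac12\cD_1(\rho+f-\mu)=\tfrac12\cD_1(\rho-\mu)+\int\Phi f+\tfrac12\cD_1(f).
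\end{equation}
Let $G$ be a minimizer. Note that $G$ maps $L^2$ into $H^1$. The two variations below change $\rho$ only on a compact set, so~\eqref{eq:expand} applies to them.

\emph{Step 1: $G$ commutes with $H$.} For $u,v\in C_c^\infty(\R)$, let $X:=|u\rangle\langle v|-|v\rangle\langle u|$. The operator $\re^{tX}G\re^{-tX}$ has the same eigenvalues as $G$. Differentiating its energy at $t=0$, we get
\[
\operatorname{Re}\big(\langle Gv,Hu\rangle-\langle Gu,Hv\rangle\big)=0.
\]
Together with the same identity for $\ri u$, this gives $\langle Hv,Gu\rangle=\langle v,GHu\rangle$. Since $C_c^\infty$ is a core, $G$ preserves the domain of $H$ and commutes with $H$. The eigenspaces of $G$ for nonzero eigenvalues are finite dimensional, so they are spanned by eigenfunctions of $H$. Thus $G=\sum_jg_j\proj{\psi_j}$, where $(\psi_j)$ lists the real normalized eigenfunctions of $H$, with distinct eigenvalues $\varepsilon_j$.

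\emph{Step 2: the set $\{\varepsilon_j,\ g_j>0\}$ is bounded.} For normalized $u,v\in C_c^\infty(\R)$ and $0<t<1$, we set $M_t:=1-t\proj u$ and
\[
G_t:=M_tGM_t+s_t\proj v,\qquad s_t:=(2t-t^2)\langle u,Gu\rangle,
\]
so that $\Tr G_t=\nu$. The eigenvalues of $M_tGM_t$ do not exceed those of $G$, and the rank one term raises them by a total amount $s_t$. Hence $\Tr F(b,G_t)\le\Tr F(b,G)+\Lambda s_t$, with $\Lambda$ the Lipschitz constant of the increasing function $F(b,\cdot)$ on $[0,\nu]$. At first order in $t$, the inequality $\cE(G_t)\ge\cE(G)$ yields
\[
\operatorname{Re}\langle Hu,Gu\rangle\le\langle u,Gu\rangle\big(\langle v,Hv\rangle+\Lambda\big).
\]
Fixing $u$ with $\langle u,Gu\rangle>0$, we see that $H$ is bounded from below. Fixing $v$ and letting $u\to\psi_j$ in the graph norm, we get $\varepsilon_j\le\langle v,Hv\rangle+\Lambda$ whenever $g_j>0$.

\emph{Step 3: conclusion.} The difference of two minimizers is $\sum_jc_j\proj{\psi_j}$, where $\sum_j|c_j|<\infty$ and $\{\varepsilon_j,\ c_j\ne0\}$ is bounded. For integers $m\ge0$, let
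\[
Y_m:=\sum_jc_j\varepsilon_j^m\psi_j^2\in L^1(\R).
\]
We know that $Y_0=0$. The function $y=\psi_j^2$ solves $y'''=8(\Phi-\varepsilon_j)y'+4\Phi'y$. Testing against $\zeta\in C_c^\infty(\R)$ and summing over $j$, we find
\[
8\int Y_{m+1}\zeta'=\int Y_m\big(-\zeta'''+8(\Phi\zeta)'-4\Phi'\zeta\big).
\]
So if $Y_m=0$, then $Y_{m+1}$ is constant, and it vanishes because it is integrable. By induction, $\sum_jc_j\varepsilon_j^m=\int Y_m=0$ for all $m$. The compactly supported measure $\sum_jc_j\delta_{\varepsilon_j}$ has vanishing moments, hence is zero. As the $\varepsilon_j$ are distinct, all $c_j$ vanish.
\end{proof}

\subsection{Derivation from the three--dimensional model}
For real $f\in L^1(\R^3)$, we write the Coulomb energy $\iint\frac{f(r)f(r')}{|r-r'|}\rd r\rd r'$ in the form
\begin{equation}\label{eq:D3}
\cD_3(f):=\sup_{\phi\in C_c^\infty(\R^3;\R)}\Big\{2\int f\phi-\frac1{4\pi}\int|\nabla\phi|^2\Big\}.
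\end{equation}
Where it is finite, $\sqrt{\cD_3}$ is a norm coming from a scalar product. The rHF energy per unit surface of a finite sample is
\[
\cE_L(\gamma):=\cT_{Q_L}(\gamma)+\frac1{2L^2}\cD_3(\rho_\gamma-\one_{Q_L}\otimes\mu).
\]
We denote by $\cI_L$ its infimum over all $\gamma\in\cP(Q_L)$ which are neutral, in the sense that $\Tr\gamma=\nu L^2$.

\begin{theorem}\label{th:rHF}
We have $\cI_L\to\cI$ as $L\to\infty$. If $\gamma_L\in\cP(Q_L)$ are neutral and $\cE_L(\gamma_L)-\cI_L\to0$, then $G_{\gamma_L}\to G_*$ in trace norm, and
\begin{equation}\label{eq:nobreaking}
L^{-2}\,\cD_3(\rho_{\gamma_L}-\one_{Q_L}\otimes\rho_{G_*})\to0 .
\end{equation}
\end{theorem}

In the sense of~\eqref{eq:nobreaking}, the rHF density does not break the in--plane symmetry.

\begin{proof}
\emph{Upper bound.} Let $\Tr G=\nu$ and $\cE(G)<\infty$, and let $\gamma$ be as in~\eqref{eq:trial}. Then
\[
\rho_\gamma-\one_{Q_L}\otimes\mu=\one_{Q_L}\otimes(\rho_G-\mu)+u_L\otimes\rho_G,\qquad u_L:=\theta_L^{-1}\chi_L^2-\one_{Q_L}.
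\]
Integrating by parts in $z$ in~\eqref{eq:D3}, we get $\cD_3(\one_{Q_L}\otimes f)\le L^2\cD_1(f)$. The function $u_L$ is $O(1)$ on a set of area $O(L)$, and is $O(1/L)$ on the rest of $Q_L$. The Hardy--Littlewood--Sobolev inequality in $\R^2$ gives
\begin{equation}\label{eq:edge}
\cD_3(u_L\otimes\rho_G)\le\nu^2\iint\frac{|u_L(\bx)||u_L(\by)|}{|\bx-\by|}\rd\bx\rd\by\le C\|u_L\|^2_{L^{4/3}}=O(L^{3/2}).
\end{equation}
Hence $\cE_L(\gamma)\le\cE(G)+o(1)$, and $\limsup\cI_L\le\cI$.

\emph{Lower bound.} Let $G_L:=G_{\gamma_L}$. The operators $(1-\Delta_1)^{1/2}G_L(1-\Delta_1)^{1/2}$ are bounded in trace norm. From any sequence $L\to\infty$, we extract a subsequence along which they converge weakly-$*$ to $(1-\Delta_1)^{1/2}G(1-\Delta_1)^{1/2}$, with $G\in\cG$. For real $U\in C_c^\infty(\R)$, the operator $(1-\Delta_1)^{-1/2}U(1-\Delta_1)^{-1/2}$ is compact, so $\int U\rho_{G_L}\to\int U\rho_G$.

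In~\eqref{eq:D3} we take $\phi=\zeta_L(\bx)U(z)$, where $\zeta_L:=\chi_{L+2}(\cdot+(1,1))$ equals $1$ on $Q_L$. With~\eqref{eq:perp}, this gives
\[
\cE_L(\gamma_L)\ge\cK_b(G_L)+\int U(\rho_{G_L}-\mu)-\frac1{8\pi}\int|U'|^2-\frac{C_U}L .
\]
Setting $f:=\rho_G-\mu$, we obtain along the subsequence
\[
\cI\ge\liminf\cI_L\ge\cK_b(G)+\sup_U\Big\{-\int U'W_f-\frac1{8\pi}\int|U'|^2\Big\}.
\]
The functions $U'$ are the test functions with zero integral, which are dense in $L^2(\R)$. As the supremum is finite, $W_f-c\in L^2(\R)$ for some constant $c$. Since $W_f$ tends to $0$ at $-\infty$ and to $\int f$ at $+\infty$, we have $c=\int f=0$, and the supremum equals $\frac12\cD_1(f)$. So $\Tr G=\nu$ and $\cE(G)\le\liminf\cI_L\le\cI$.

This proves that $G$ is a minimizer and that $\cI_L\to\cI$. By uniqueness, $G=G_*$. Weak convergence of nonnegative operators, together with the convergence of their traces, implies convergence in trace norm~\cite[Chapter 2]{Simon}.

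\emph{Convergence of the density.} Let $\gamma_L^*$ be the state~\eqref{eq:trial} for $G_*$. By the parallelogram identity,
\[
\cI_L\le\cE_L\Big(\frac{\gamma_L+\gamma_L^*}2\Big)=\frac{\cE_L(\gamma_L)+\cE_L(\gamma_L^*)}2-\frac{\cD_3(\rho_{\gamma_L}-\rho_{\gamma_L^*})}{8L^2}.
\]
The last term therefore tends to $0$, and~\eqref{eq:nobreaking} follows from~\eqref{eq:edge}.
\end{proof}

\section{Models with an in--plane field}\label{sec:tilted}

\subsection{Absence of a spectral reduction}
We first show that the equality $T_\bB=t_b$ has no analogue when $\beta>0$.

\begin{theorem}\label{th:nogo}
Let $\beta>0$ and $b\ge0$. Let $a\in\R$, and let $\cF:\cG\to\R\cup\{+\infty\}$ be invariant under conjugation by the unitary dilations of $L^2(\R)$; for instance, $\cF$ may be any function of the eigenvalues of $G$. Then the identity
\begin{equation}\label{eq:nogo}
T_\bB(\rho)=\inf_{G\in\cG,\ \rho_G=\rho}\big\{a\Tr(-\Delta_1G)+\cF(G)\big\}
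\end{equation}
fails for some $\rho\in\cR\cap C^\infty_c(\R)$.
\end{theorem}

\begin{proof}
The spectrum of the two--dimensional Landau operator $-\partial_{x_1}^2+(-\ri\partial_{x_2}+bx_1)^2$ starts at $b<|\bB|$. So there is a normalized $u\in C_c^\infty(\R^2)$ in which this operator has an expectation $E<|\bB|$. Let $\Omega$ be a disc containing the support of $u$, and let $\nu:=1/|\Omega|$. Take an even normalized $0\le\psi\in C_c^\infty(\R)$. For $\lambda>0$, set $\psi_\lambda(z):=\lambda^{1/4}\psi(\lambda^{1/2}z)$ and
\[
f(\lambda):=T_\bB(\nu\psi_\lambda^2)-\frac{\nu\lambda}2\|\psi'\|^2 .
\]
By~\eqref{eq:HO}, $f\ge0$. Assume that~\eqref{eq:nogo} holds for all the densities $\nu\psi_\lambda^2$. After a dilation,
\[
T_\bB(\nu\psi_\lambda^2)=\inf_{\rho_G=\nu\psi^2}\{a\lambda\Tr(-\Delta_1G)+\cF(G)\},
\]
so $f$ is concave. A nonnegative concave function on $(0,\infty)$ is nondecreasing. Since $H_\bB\ge|\bB|$, we have $\lim_{\lambda\to0}f(\lambda)\ge\nu|\bB|/2$, and thus $f\ge\nu|\bB|/2$ everywhere. On the other hand, the state $\proj{u\otimes\psi_\lambda}\in\cP(\Omega)$ has profile $\nu\psi_\lambda^2$. As $\psi$ is even, it gives
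\[
f(\lambda)\le\frac\nu2\Big(E+\frac{\beta^2}\lambda\int z^2\psi^2\Big).
\]
For large $\lambda$, this is a contradiction.
\end{proof}

\begin{remark}
By Remark~\ref{rem:invariant}, the theorem rules out formula~\eqref{eq:GCLM} when $\beta>0$. This can also be seen directly. With $G=\proj{\sqrt\rho}$, the quantity~\eqref{eq:GCLM} is at most
\[
\frac{b^2}{2|\bB|^2}\int|(\sqrt\rho)'|^2+\frac{|\bB|}bF\Big(b,\int\rho\Big).
\]
For a sufficiently concentrated $\rho$ of given mass, this is less than the lower bound $\frac12\int|(\sqrt\rho)'|^2$ given by~\eqref{eq:HO}. The perpendicular case of~\cite[Theorem 3.11]{GCLM} is not affected.
\end{remark}

The functional in~\eqref{eq:GCLM} is nevertheless exact for a different constraint. The height of the guiding center of an electron is the operator
\[
Z:=z+\frac\beta{|\bB|^2}(-\ri\partial_{x_2}+bx_1-\beta z).
\]
For $b>0$, the map $\cU$ turns $Z$ into the multiplication by $\zeta:=b(\beta s+bz)/|\bB|^2$. Let $\xi:=(bs-\beta z)/|\bB|$. We identify $L^2(\R^2_{s,z})$ unitarily with $L^2(\R^2_{\xi,\zeta})$, and set $\widetilde G_\Gamma:=\frac b{2\pi}\Tr_\xi\Gamma$. The density of $\widetilde G_\Gamma$ is the distribution of $Z$ per unit surface.

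\begin{proposition}\label{prop:guiding}
Let $b>0$. For every $\Gamma\in\cS$, and in particular for $\Gamma=\Gamma_\gamma$ with $\gamma\in\cP(\Omega)$,
\[
\frac b{4\pi}\Tr(\fh_\bB\Gamma)\ge\frac{b^2}{2|\bB|^2}\Tr(-\Delta_1\widetilde G_\Gamma)+\frac{|\bB|}b\Tr F(b,\widetilde G_\Gamma).
\]
For each $G\in\cG$, equality holds for some $\Gamma\in\cS$ with $\widetilde G_\Gamma=G$.
\end{proposition}

\begin{proof}
The gradients of $\xi$ and $\zeta$ are orthogonal, with lengths $1$ and $b/|\bB|$. So $\fh_\bB=-\partial_\xi^2+|\bB|^2\xi^2-b^2|\bB|^{-2}\partial_\zeta^2$, and Lemma~\ref{lem:bathtub} applies with $w=|\bB|$.
\end{proof}

\subsection{Lower bounds}
We use two Lieb--Thirring inequalities. Let $V$ be a measurable function on $\R$ whose values are nonnegative compact operators on a separable Hilbert space. Then, whenever the right sides are finite,
\begin{align}
\Tr(-\partial_q^2-V)_-^{3/2}&\le\frac3{16}\int_\R\Tr V(q)^2\,\rd q,\label{eq:LW}\\
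\Tr(-\partial_q^2-V)_-&\le\frac{2r}{3\pi}\int_\R\Tr V(q)^{3/2}\,\rd q.\label{eq:LT1}
\end{align}
The first one is due to Laptev and Weidl~\cite{LW}. The second one holds with $r=\pi/\sqrt3$ by~\cite{DLL}, and with $r=2/\sqrt3$ according to the recent preprint~\cite{ReadSchulz}.

\begin{theorem}\label{th:parallel}
Let $\bB=(\beta,0,0)$ with $\beta\ge0$. For every $\Omega$ and every $\gamma\in\cP(\Omega)$,
\[
\cT_\Omega(\gamma)\ge\frac12\Tr(-\Delta_1G_\gamma)+\pi\Tr(G_\gamma^2).
\]
In particular, $T_\bB\ge t_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:average}, it is enough to treat $\Omega=Q_L$. Let $W:=4\pi G_\gamma$, acting on the variable $z$, and let $K^D$ be the Dirichlet realization of $K_\bB$ on $Q_L\times\R$. Conjugation by $\re^{-\ri\beta zx_2}$ transforms $K^D-W$ into
\[
-\partial_{x_1}^2+\big(-\partial_{x_2}^2-W(x_2)\big),\qquad W(x_2):=\re^{-\ri\beta zx_2}W\re^{\ri\beta zx_2},
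\]
with Dirichlet conditions. Let $-\lambda_m$ be the negative eigenvalues of the operator in parentheses, on $L^2((0,L);L^2(\R))$. We extend $W(x_2)$ by zero outside $(0,L)$. The min--max principle and~\eqref{eq:LW} give $\sum_m\lambda_m^{3/2}\le\frac3{16}L\Tr W^2$. Separating the variables, we obtain
\[
\Tr(K^D-W)_-=\sum_m\sum_{n\ge1}\Big(\lambda_m-\frac{\pi^2n^2}{L^2}\Big)_+\le\frac{2L}{3\pi}\sum_m\lambda_m^{3/2}\le\frac{L^2}{8\pi}\Tr W^2 .
\]
Since $0\le\gamma\le1$, it follows that
\[
L^{-2}\Tr(K_\bB\gamma)\ge\Tr(WG_\gamma)-\frac1{8\pi}\Tr W^2=2\pi\Tr(G_\gamma^2).\qedhere
\]
\end{proof}

When $b>0$ the variables no longer separate, and the same idea loses a constant.

\begin{proposition}\label{prop:universal}
Let $r\ge1$ be such that~\eqref{eq:LT1} holds. For all $\bB$, all $\Omega$ and all $\gamma\in\cP(\Omega)$,
\[
\cT_\Omega(\gamma)\ge\frac12\Tr(-\Delta_1G_\gamma)+\frac\pi r\Tr(G_\gamma^2).
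\]
\end{proposition}

\begin{proof}
By Theorem~\ref{th:parallel}, we may assume $b>0$. Let $W:=4\pi G_\gamma/r$. We take the Fourier transform in $s$, with dual variable $q$, and conjugate by $\re^{\ri\beta zq/b}$. This turns $\fk_\bB-W$ into $-b^2\partial_q^2+q^2-W(q)$, where each $W(q)$ is unitarily equivalent to $W$. Applying~\eqref{eq:LT1} to $V(q)=b^{-2}(W(q)-q^2)_+$, we get
\[
\Tr(\fk_\bB-W)_-\le\frac{2r}{3\pi b}\int_\R\Tr(W-q^2)_+^{3/2}\rd q=\frac r{4b}\Tr W^2 .
\]
As $0\le\Gamma_\gamma\le1$, we conclude that
\[
\frac b{4\pi}\Tr(\fk_\bB\Gamma_\gamma)\ge\frac12\Tr(WG_\gamma)-\frac r{16\pi}\Tr W^2=\frac\pi r\Tr(G_\gamma^2).\qedhere
\]
\end{proof}

\subsection{Tilted fields can lower the energy}
The next result completes the proof of~\eqref{eq:main}. It relies on the parabolic well, whose spectrum in a tilted field is well known (see e.g.~\cite{Merlin}).

\begin{theorem}\label{th:tilted}
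If $b>0$ and $\beta>0$, there is $\rho\in\cR$ such that $T_\bB(\rho)<t_b(\rho)$.
\end{theorem}

\begin{proof}
Let $\sigma:=\beta/b$. Choose an integer $N\ge2$ with $2N\ge\sigma^2+2$, and set $\omega:=N-1$. The oscillator $\fh_\bB+b^2\omega^2z^2$ has the eigenvalues $b\omega_-(2n+1)+b\omega_+(2j+1)$, $n,j\ge0$, where $\omega_-^2<\omega_+^2$ are the eigenvalues of
\[
\begin{pmatrix}1&-\sigma\\-\sigma&\sigma^2+\omega^2\end{pmatrix}.
\]
We have $\omega_-\omega_+=\omega$ and $\omega^2<\omega_+^2<1+\sigma^2+\omega^2\le N^2$. Hence $\omega_-<1$ and $\omega_+<N$. Let $\Gamma$ be the projection onto the eigenfunctions with $j=0$ and $0\le n<N$, and let $\rho:=\rho_{G_\Gamma}$. Then
\[
\Tr\big((\fh_\bB+b^2\omega^2z^2)\Gamma\big)=b(\omega_-N^2+\omega_+N).
\]
For the field $\bB_0:=(0,0,b)$, the eigenvalues are $b(2n+1)+b\omega(2j+1)$. Since $\omega=N-1$, the sum of the $N$ lowest ones is reached with $j=0$ and $n<N$. Any $0\le\Gamma'\le1$ with $\rho_{G_{\Gamma'}}=\rho$ has trace $N$, so
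\[
\Tr\big((\fh_{\bB_0}+b^2\omega^2z^2)\Gamma'\big)\ge b(N^2+\omega N).
\]
In addition, $\Tr(z^2\Gamma')=\Tr(z^2\Gamma)$. Using~\eqref{eq:fiber} for $\bB$ and $\bB_0$, and the equality $T_{\bB_0}=t_b$, we obtain
\begin{align*}
T_\bB(\rho)-t_b(\rho)&\le\frac{b^2}{4\pi}\big(\omega_-N^2+\omega_+N-N^2-\omega N\big)\\
&=\frac{b^2}{4\pi}N(1-\omega_-)(\omega_+-N)<0.\qedhere
\end{align*}
\end{proof}

One could still hope for the weaker bound $T_\bB\ge t_0$. It is false as well, so Proposition~\ref{prop:universal} does not hold with $\pi$ in place of $\pi/r$.

\begin{theorem}\label{th:para}
There is $\sigma_0>0$ such that, whenever $b>0$ and $\beta\ge\sigma_0b$, there is $\rho\in\cR$ with $T_\bB(\rho)<t_0(\rho)$.
\end{theorem}

The example is a bilayer with one filled Landau level in each layer. The in--plane field shifts the Landau orbitals of one layer relative to the other, an effect familiar in physics~\cite{HM}. This opens tunneling towards the empty levels, and we show that the gain can exceed the tunneling gain at zero field.

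\begin{proof}
\emph{Step 1: the double well.} For large $\alpha$, let
\[
h:=-\tfrac12\Delta_1-\alpha(\delta_1+\delta_{-1}),
\]
defined as a form on $H^1(\R)$. Its negative spectrum consists of two simple eigenvalues $-\kappa_e^2/2<-\kappa_o^2/2$, where $\kappa_e,\kappa_o>0$ solve
\[
\kappa_e=\alpha(1+\re^{-2\kappa_e}),\qquad\kappa_o=\alpha(1-\re^{-2\kappa_o}).
\]
We write these eigenvalues as $\varepsilon-\tau$ and $\varepsilon+\tau$. As $\alpha\to\infty$, we have $\kappa_e\sim\kappa_o\sim\alpha$ and $\varepsilon\to-\infty$, while $\tau>0$ is continuous in $\alpha$ and tends to $0$.

With $f_\kappa(z):=\sqrt\kappa\,\re^{-\kappa|z|}$, the normalized eigenfunctions are
\[
\psi_e=N_e\big(f_{\kappa_e}(\cdot-1)+f_{\kappa_e}(\cdot+1)\big),\qquad\psi_o=N_o\big(f_{\kappa_o}(\cdot-1)-f_{\kappa_o}(\cdot+1)\big),
\]
where $N_e,N_o\to2^{-1/2}$. We have $\|f_{\kappa_e}-f_{\kappa_o}\|\to0$, and $\|zf_\kappa\|\to0$ as $\kappa\to\infty$. So the orthonormal functions $u_\pm:=(\psi_e\pm\psi_o)/\sqrt2$ satisfy
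\begin{equation}\label{eq:upm}
hu_\pm=\varepsilon u_\pm-\tau u_\mp,\qquad\|(z\mp1)u_\pm\|\to0 .
\end{equation}
We now fix $d:=1/20$ and choose the field by
\[
b:=\tau/d,\qquad\beta:=\sqrt{3b/4}.
\]
We also set $\nu:=b/\pi$.

\emph{Step 2: zero field.} Let $\lambda:=\varepsilon+b$, which is negative for large $\alpha$. Then $(\lambda-h)_+$ has the two nonzero eigenvalues $b\pm\tau$. For $G\in\cG$ with $\Tr G=\nu$,
\begin{align}
\Tr(hG)+\pi\Tr G^2&\ge\lambda\nu-\Tr\big((\lambda-h)_+G\big)+\pi\Tr G^2\nonumber\\
&\ge\lambda\nu-\frac{(b+\tau)^2+(b-\tau)^2}{4\pi}=\nu\Big(\varepsilon+\frac b2\Big)-\frac{b^2d^2}{2\pi}.\label{eq:zero}
\end{align}

\emph{Step 3: a trial state in the field.} Let $\varphi_n$ be the real normalized eigenfunctions of $-\partial_s^2+b^2s^2$, and let $\varphi_n^\pm:=\varphi_n(\cdot\mp\beta/b)$. A shifted Gaussian is a coherent state, so the overlaps $c_n^\pm:=\langle\varphi_n^\mp,\varphi_0^\pm\rangle$ satisfy
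\[
(c_n^\pm)^2=\re^{-p}\frac{p^n}{n!},\qquad p=\frac b2\Big(\frac{2\beta}b\Big)^2=\frac32 .
\]
We define
\[
\Psi_\pm:=\varphi_0^\pm\otimes u_\pm+d\sum_{n=1}^3\frac{c_n^\pm}n\,\varphi_n^\mp\otimes u_\mp,\qquad S:=\sum_{n=1}^3\frac{(c_n^\pm)^2}n=\frac94\,\re^{-3/2}.
\]
The family $(\varphi_n^+\otimes u_+,\varphi_n^-\otimes u_-)_{n\ge0}$ is orthonormal. Hence $\Psi_+\perp\Psi_-$ and $1\le\|\Psi_\pm\|^2\le1+d^2$.

On the component along $u_\pm$, we write $bs-\beta z=b(s\mp\beta/b)-\beta(z\mp1)$. In $(bs-\beta z)\Psi_\pm$, the first term contributes a vector of norm $O(\sqrt b)$. By~\eqref{eq:upm}, the second one contributes a vector of norm $o(\sqrt b)$. Therefore
\begin{align*}
\tfrac12\langle\Psi_\pm,\fk_\bB\Psi_\pm\rangle&=\tfrac b2\|\Psi_\pm\|^2+bd^2S+o(b),\\
\langle\Psi_\pm,h\Psi_\pm\rangle&=\varepsilon\|\Psi_\pm\|^2-2\tau dS=\varepsilon\|\Psi_\pm\|^2-2bd^2S,
\end{align*}
where the second line is exact. Let $\Gamma\in\cS$ be the projection onto the span of $\Psi_+$ and $\Psi_-$, and let $\rho:=\rho_{G_\Gamma}$, so that $\int\rho=\nu$. By~\eqref{eq:fiber},
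\begin{align*}
T_\bB(\rho)-\alpha\big(\rho(1)+\rho(-1)\big)&\le\frac b{2\pi}\Tr\big((\tfrac12\fk_\bB+h)\Gamma\big)\\
&\le\nu\Big(\varepsilon+\frac b2\Big)-\frac{b^2d^2S}{\pi(1+d^2)}+o(b^2).
\end{align*}

\emph{Step 4: comparison.} The right side of~\eqref{eq:zero} is a lower bound for $t_0(\rho)-\alpha(\rho(1)+\rho(-1))$. Subtracting, we get
\[
T_\bB(\rho)-t_0(\rho)\le-\frac{b^2d^2}{2\pi}\Big(\frac{2S}{1+d^2}-1+o(1)\Big).
\]
Since $\re^{3/2}(1+d^2)<4.482\times1.0025<4.5$, we have $2S>1+d^2$. So $T_\bB(\rho)<t_0(\rho)$ for all large $\alpha$.

The ratio $\beta/b=\sqrt{3/(4b)}$ is continuous in $\alpha$ and tends to infinity, hence takes all large values. Finally, the strength of the field is irrelevant, because of the scaling relations $T_{\ell^2\bB}(\ell^3\rho(\ell\,\cdot))=\ell^4T_\bB(\rho)$ and $t_0(\ell^3\rho(\ell\,\cdot))=\ell^4t_0(\rho)$ for $\ell>0$.
\end{proof}

\begin{thebibliography}{99}

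\bibitem{Borg} G.~Borg. Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe. \emph{Acta Math.}, 78:1--96, 1946.

\bibitem{CLT} M.~A. Csirik, A.~Laestadius, and E.~I. Tellgren. Thermodynamic limit for the magnetic uniform electron gas and representability of density-current pairs. arXiv:2401.10885, 2024.

\bibitem{DLL} J.~Dolbeault, A.~Laptev, and M.~Loss. Lieb--Thirring inequalities with improved constants. \emph{J. Eur. Math. Soc.}, 10:1121--1126, 2008.

\bibitem{ELV} L.~Erd\H{o}s, M.~Loss, and V.~Vougalter. Diamagnetic behavior of sums of Dirichlet eigenvalues. \emph{Ann. Inst. Fourier}, 50:891--907, 2000.

\bibitem{GCLM} C.~J. Garc\'ia-Cervera, S.~Lahbabi, and A.~Maichine. Electronic structure models with 2D symmetries in the presence of magnetic fields. arXiv:2509.09049, 2025.

\bibitem{GLM21} D.~Gontier, S.~Lahbabi, and A.~Maichine. Density functional theory for two-dimensional homogeneous materials. \emph{Comm. Math. Phys.}, 388:1475--1505, 2021.

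\bibitem{GLM23} D.~Gontier, S.~Lahbabi, and A.~Maichine. Density functional theory for two-dimensional homogeneous materials with magnetic fields. \emph{J. Funct. Anal.}, 285:110100, 2023. Numbering as in arXiv:2212.00448.

\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof. ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules. \emph{Phys. Rev. A}, 16:1782--1785, 1977.

\bibitem{HM} J.~Hu and A.~H. MacDonald. Electronic structure of parallel two-dimensional electron systems in tilted magnetic fields. \emph{Phys. Rev. B}, 46:12554, 1992.

\bibitem{LW} A.~Laptev and T.~Weidl. Sharp Lieb--Thirring inequalities in high dimensions. \emph{Acta Math.}, 184:87--111, 2000.

\bibitem{LLS} M.~Lewin, E.~H. Lieb, and R.~Seiringer. Statistical mechanics of the uniform electron gas. \emph{J. \'Ec. polytech. Math.}, 5:79--116, 2018.

\bibitem{Merlin} R.~Merlin. Subband--Landau-level coupling in tilted magnetic fields: exact results for parabolic wells. \emph{Solid State Commun.}, 64:99--101, 1987.

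\bibitem{ReadSchulz} L.~Read and M.~R. Schulz. The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues. arXiv:2609.10478, 2026.

\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}. American Mathematical Society, second edition, 2005.

\end{thebibliography}

\end{document}
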